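\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\Z}{{\mathbb Z}}

\title[Integral complete multipartite graphs]
{Integral complete multipartite graphs with arbitrarily many part sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is integral if all its adjacency eigenvalues are integers. Wang, Li and Hoede asked in 2004 whether an integral complete multipartite graph can have arbitrarily many different part sizes. We show that it can, and that almost every choice of sizes is possible: all but $O(N^{s-1+\varepsilon})$ of the $s$-element subsets of $\{1,\dots,N\}$ occur as the set of part sizes of such a graph. The exponent $s-1$ is best possible. We also prove that a finite set of positive integers occurs among the part sizes of an integral complete multipartite graph if and only if it contains no two consecutive integers. The proofs construct pairs of polynomials with simple integer roots whose quotient has residues with prescribed divisibility. As an application we answer the corresponding question of Yang and Wang for the distance matrix.
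\end{abstract}

\maketitle

\section{Introduction}

Let $p_1<\dots<p_s$ and $a_1,\dots,a_s$ be positive integers. Denote by
\begin{equation}
\label{graph}
G=K_{a_1\cdot p_1,\dots,a_s\cdot p_s}
\end{equation}
the complete multipartite graph with $a_i$ parts of size $p_i$ for $i=1,\dots,s$. Thus two vertices are adjacent precisely when they lie in different parts. We call $P=\{p_1,\dots,p_s\}$ the \emph{size set} of $G$. A graph is \emph{integral} if every eigenvalue of its adjacency matrix is an integer. We say that $P$ is \emph{realizable} if \eqref{graph} is integral for some choice of $a_1,\dots,a_s$.

Wang, Li and Hoede \cite{wlh} asked whether there are integral graphs \eqref{graph} with $s$ arbitrarily large. The question was repeated in \cite{wl} and \cite{ww}, where examples with $s=4$ and with $s=5,6$ were found. Our main result answers it in a strong form.

\begin{theorem}
\label{main}
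Let $s\geq 2$, and let $E_s(N)$ be the number of $s$-element subsets of $\{1,\dots,N\}$ which are not realizable. Then for every $\varepsilon>0$ and all $N\geq s$ we have
$$
\binom{N-1}{s-1}\leq E_s(N)\leq C(s,\varepsilon)N^{s-1+\varepsilon},
$$
where $C(s,\varepsilon)$ depends only on $s$ and $\varepsilon$.

In particular, for every $s\geq 2$ there are infinitely many integral graphs \eqref{graph} with $\gcd(p_1,\dots,p_s)=1$ and with pairwise different size sets.
\end{theorem}

The condition on the greatest common divisor matters because an integral graph \eqref{graph} stays integral when all part sizes are multiplied by the same positive integer.

If further sizes may be added, then the exceptions can be described completely.

\begin{theorem}
\label{ext}
A finite set of positive integers is contained in a realizable set if and only if it contains no two consecutive integers.
\end{theorem}

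Theorem \ref{main} is proved in Section \ref{secall} and Theorem \ref{ext} in Section \ref{secext}. Both proofs are elementary. The following examples are verified in Section \ref{seccong}.

\vskip.2cm

\noindent
{\bf Example 1.1.} The set $\{1,4,11\}$ is realizable. The distinct eigenvalues of $K_{716\cdot 1,\,32\cdot 4,\,168\cdot 11}$ are $2684,0,-1,-3,-4,-5,-11$.

\vskip.2cm

\noindent
{\bf Example 1.2.} The set $\{1,3,5,7,22,42,116\}$, for which $s=7$, is realizable.

\vskip.2cm

\noindent
{\bf Example 1.3.} The set $\{1,3,5\}$ is not realizable, although it is contained in the set of Example 1.2.

\vskip.2cm

Section \ref{ho} reviews earlier work. In Section \ref{secchar} we translate the problem into one about two polynomials with simple integer roots. In Section \ref{seccong} we study the resulting divisibility conditions one prime at a time and obtain a sufficient condition for realizability. Section \ref{secall} shows that this condition rarely fails. In Section \ref{secext} we prescribe the smallest part sizes together with the negative eigenvalues closest to $0$. Section \ref{secother} applies the results to the distance, Seidel and signless Laplacian matrices. The last section lists two open problems.

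\section{Historical overview}
\label{ho}

Harary and Schwenk \cite{hs} asked in 1974 which graphs are integral. We recall only the work closest to ours, and refer to the survey \cite{bcrss} for other classes of graphs.

\subsection{The adjacency matrix of a complete multipartite graph.}
The characteristic polynomial of \eqref{graph}, and the interlacing of its negative roots with the numbers $-p_i$, are classical; see Esser and Harary \cite{eh}. For $s=1$ the graph is always integral, and the complete bipartite graph $K_{p,q}$ is integral if and only if $pq$ is a square. Roitman \cite{ro} found an infinite family of integral complete tripartite graphs.

Wang, Li and Hoede \cite{wlh} expressed the multiplicities $a_i$ in terms of the part sizes and the eigenvalues, which turns the problem into a Diophantine one. We use their formula, and reprove it in Section \ref{secchar}. Examples with $s=4$ are due to Wang and Liu \cite{wl} and to H\'ic and Pokorn\'y \cite{hp}. Wang and Wang \cite{ww} reached $s=5$ and $s=6$. We know of no published example with $s\geq 7$. The step of finding the largest eigenvalue from linear congruences, once the other eigenvalues have been chosen, comes from this line of work. What we add is a way to make these congruences compatible for every $s$.

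\subsection{Other matrices.}
Yang and Wang \cite{yw} studied the graphs \eqref{graph} whose distance matrix has only integer eigenvalues, and asked whether $s$ can be arbitrarily large. Examples with $s=5,6$ were given in \cite{hpd}. The analogous problem for the Seidel matrix was considered by Wang, Zhao and Li \cite{wzl}. For the signless Laplacian, Zhao, Wang and Li \cite{zwl} posed two existence questions, which were resolved by Pokorn\'y, H\'ic and Stevanovi\'c \cite{phs}.

\subsection{Prescribed eigenvalues.}
Csikv\'ari \cite{cs} proved that every finite set of positive integers is the set of positive eigenvalues of a tree. Corollary \ref{spec} below is a result of a similar kind for complete multipartite graphs.

\section{The characteristic polynomial}
\label{secchar}

From now on $s\geq 2$ and $p_0=0$. Let $G$ be as in \eqref{graph}, with $n$ vertices and $r$ parts. Let $J$ be the $n\times n$ matrix of ones. Let $T$ be the matrix whose entry is $1$ for two vertices (equal or not) in the same part, and $0$ otherwise. For a non-zero integer $\kappa$ put
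$$
B_\kappa=J+\kappa T.
$$
The adjacency matrix of $G$ is $B_{-1}$. Other values of $\kappa$ are needed only in Section \ref{secother}. Define
\begin{equation}
\label{fg}
f(x)=\prod_{i=1}^s(x-p_i),\qquad
g(x)=f(x)\left(1-\frac1\kappa\sum_{i=1}^s\frac{a_ip_i}{x-p_i}\right).
\end{equation}
Then $g$ is a monic polynomial of degree $s$, and
\begin{equation}
\label{values}
g(p_i)=-\frac{a_ip_if'(p_i)}{\kappa}\qquad (i=1,\dots,s).
\end{equation}

\begin{lemma}[cf.\ \cite{eh}, \cite{wlh}]
\label{char}
We have
$$
\det(xI-B_\kappa)=x^{n-r}\,\kappa^sg(x/\kappa)\prod_{i=1}^s(x-\kappa p_i)^{a_i-1}.
$$
Moreover, $g$ has a root in each of the open intervals $(p_j,p_{j+1})$, $1\leq j<s$.
\end{lemma}

\begin{proof}
The block of $T$ belonging to a part of size $p$ has the eigenvalue $p$ on the vector of ones, and all its other eigenvalues are $0$. Writing $\mathbf 1$ for the vector of ones of length $n$, we get
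$$
\det(xI-\kappa T)=x^{n-r}\prod_{i=1}^s(x-\kappa p_i)^{a_i},\qquad
\mathbf 1^{\top}(xI-\kappa T)^{-1}\mathbf 1=\sum_{i=1}^s\frac{a_ip_i}{x-\kappa p_i}.
$$
The first claim now follows from the identity $\det(Y-\mathbf 1\mathbf 1^{\top})=\det(Y)(1-\mathbf 1^{\top}Y^{-1}\mathbf 1)$. The numbers $f'(p_i)$ alternate in sign, so \eqref{values} gives the second claim.
\end{proof}

We call integers $u_1,\dots,u_{s-1}$ \emph{separators} for $P$ if
$$
p_1<u_1<p_2<\dots<u_{s-1}<p_s.
$$
Given separators, put
\begin{equation}
\label{ci}
c_i=\frac{\prod_{j=1}^{s-1}(p_i-u_j)}{p_if'(p_i)}
=\frac{\prod_{j=1}^{s-1}(p_i-u_j)}{\prod_{0\leq k\leq s,\ k\neq i}(p_i-p_k)}
\qquad(i=1,\dots,s).
\end{equation}
The numerator and the denominator each have exactly $s-i$ negative factors, so $c_i>0$.

\begin{lemma}
\label{reduce}
The set $P$ is realizable if and only if there are separators for $P$ and an integer $z$ such that
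\begin{equation}
\label{cond}
(p_i-z)c_i\in\Z\qquad(i=1,\dots,s).
\end{equation}
If \eqref{cond} holds, then for every non-zero integer $\kappa$ there are $a_1,\dots,a_s\geq 2$ such that $B_\kappa$ has only integer eigenvalues. For $\kappa=-1$ they can be chosen so that the negative eigenvalues are exactly the numbers $-p_i$ and $-u_j$.
\end{lemma}

\begin{proof}
Two monic polynomials of degree $s$ coincide if they agree at $p_1,\dots,p_s$. Hence, by \eqref{values} and \eqref{ci}, the identity
\begin{equation}
\label{split}
g(x)=(x-z)(x-u_1)\cdots(x-u_{s-1})
\end{equation}
is equivalent to
\begin{equation}
\label{ai}
a_i=\kappa(z-p_i)c_i\qquad(i=1,\dots,s).
\end{equation}

Suppose that $G$ is integral, and take $\kappa=-1$. By Lemma \ref{char}, $g$ has the form \eqref{split} with separators $u_j$ and an integer $z$. Then \eqref{ai} yields \eqref{cond}.

Conversely, suppose that \eqref{cond} holds. It remains true if $z$ is changed by a common multiple of the denominators of the $c_i$. So we may assume that $\kappa z$ is positive and so large that the integers $a_i$ defined by \eqref{ai} are at least $2$. Then \eqref{split} holds. By Lemma \ref{char} the non-zero eigenvalues of $B_\kappa$ are $\kappa z$, the $\kappa u_j$ and the $\kappa p_i$.
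\end{proof}

\noindent
{\bf Remark 3.1.} A set containing two consecutive integers has no separators. Hence it is not realizable.

\vskip.2cm

\noindent
{\bf Remark 3.2.} For $\kappa=-1$ the polynomial $g$ is monic with integer coefficients, so its rational roots are integers. Multiplying all $p_i$ by a positive integer $t$ multiplies the roots of $g$ by $t$. Therefore $P$ is realizable if and only if $\{tp_1,\dots,tp_s\}$ is.

\section{The conditions at one prime}
\label{seccong}

Write $v_\ell$ for the $\ell$-adic valuation, with $v_\ell(0)=\infty$. Fix $P$ and separators for $P$. We call a prime $\ell$ \emph{good} if there is an integer $z_\ell$ with
$$
v_\ell\bigl((p_i-z_\ell)c_i\bigr)\geq 0\qquad(i=1,\dots,s).
$$

\begin{lemma}
\label{crt}
If every prime is good, then \eqref{cond} holds for some integer $z$.
\end{lemma}

\begin{proof}
Let $d$ be a common denominator of the $c_i$. By the Chinese remainder theorem, choose $z$ congruent to $z_\ell$ modulo $\ell^{v_\ell(d)}$ for every prime $\ell\mid d$.
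\end{proof}

For a pair $\pi=(k,i)$ with $0\leq k<i\leq s$ put $L_\pi=p_i-p_k$. We refer to these $\binom{s+1}{2}$ positive integers as the \emph{differences} of $P$. As $p_0=0$, they include the part sizes themselves. Differences which belong to different pairs are counted separately, even if their values agree.

\begin{lemma}
\label{local}
Let $\ell$ be a prime, $e\geq 0$ and $1\leq h\leq s$. Suppose that $v_\ell(L_\pi)\leq e$ for every pair $\pi$ not containing $h$. Suppose also that $u_1,\dots,u_{s-1}$ are congruent modulo $\ell^e$, in some order, to the numbers $p_k$ with $1\leq k\leq s$, $k\neq h$. Then $\ell$ is good.

In particular, a prime which divides at most one difference is good for any separators.
\end{lemma}

\begin{proof}
Take $z_\ell=p_h$. Then $(p_h-z_\ell)c_h=0$. For $1\leq k\leq s$, $k\neq h$, let $u_k^*$ be the separator matched with $p_k$. For $i\neq h$ the factor $p_i-z_\ell$ cancels the factor $p_i-p_h$ in the denominator of \eqref{ci}, and we obtain
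$$
(p_i-z_\ell)c_i=\frac{p_i-u_i^*}{p_i}
\prod_{\substack{1\leq k\leq s\\ k\neq i,h}}\left(1+\frac{p_k-u_k^*}{p_i-p_k}\right).
$$
In each fraction on the right the numerator has valuation at least $e$ and the denominator has valuation at most $e$. So $\ell$ is good.

For the last statement take $e=0$. If $\ell\mid L_\pi$, let $h$ be the larger index in $\pi$. If $\ell$ divides no difference, any $h$ will do.
\end{proof}

Thus only the primes shared by two differences restrict the separators. Put
\begin{equation}
\label{M}
M(P)=\operatorname{lcm}\{\gcd(L_\pi,L_{\pi'}):\ \pi\neq\pi'\}.
\end{equation}

\begin{theorem}
\label{crit}
If $p_{j+1}-p_j>M(P)$ for $j=1,\dots,s-1$, then $P$ is realizable.
\end{theorem}

\begin{proof}
Write $M=M(P)$. For each prime $\ell\mid M$ choose a pair $\pi_\ell$ for which $v_\ell(L_{\pi_\ell})$ is maximal, and let $h_\ell\geq 1$ be its larger index. For $\pi\neq\pi_\ell$ we have
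$$
v_\ell(L_\pi)=v_\ell\bigl(\gcd(L_\pi,L_{\pi_\ell})\bigr)\leq v_\ell(M).
$$
Impose the congruences
$$
u_j\equiv
\begin{cases}
p_j&\text{if } j<h_\ell,\\
p_{j+1}&\text{if } j\geq h_\ell
\end{cases}
\pmod{\ell^{v_\ell(M)}}
$$
for all primes $\ell\mid M$. For each $j$ they define one residue class modulo $M$. The open interval $(p_j,p_{j+1})$ contains at least $M$ consecutive integers, so we can choose $u_j$ in it.

With these separators, Lemma \ref{local} with $e=v_\ell(M)$ and $h=h_\ell$ shows that every prime $\ell\mid M$ is good. Any other prime divides at most one difference, and is good as well. The theorem follows from Lemmas \ref{crt} and \ref{reduce}.
\end{proof}

This already gives explicit realizable sets for every $s$.

\vskip.2cm

\noindent
{\bf Example 4.1.} Let $p_i=2^iX+4^i$ for $i=1,\dots,s$, where $X$ is a positive integer. The differences are
$$
2^i(X+2^i)\quad(1\leq i\leq s),\qquad (2^i-2^k)(X+2^i+2^k)\quad(1\leq k<i\leq s).
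$$
They have the form $b(X+t)$ with pairwise distinct $t$. The greatest common divisor of $b(X+t)$ and $b'(X+t')$ divides $bb'(t-t')$. Hence $M(P)$ is bounded in terms of $s$, while the gaps $p_{j+1}-p_j$ exceed $X$. So $P$ is realizable for all sufficiently large $X$.

\vskip.2cm

We now verify the examples of the introduction. We write $\rho=-z$. By \eqref{ai} with $\kappa=-1$, the multiplicities are $a_i=(\rho+p_i)c_i$, and $\rho$ is the positive eigenvalue.

\vskip.2cm

\noindent
{\bf Example 4.2.} The differences of $P=\{1,4,11\}$ are $1,4,11,3,10,7$. So $M(P)=2$, and Theorem \ref{crit} applies. The separators $3,5$ give
$$
(c_1,c_2,c_3)=\left(\frac4{15},\frac1{84},\frac{24}{385}\right),
$$
and $\rho=2684$ gives $(a_1,a_2,a_3)=(716,32,168)$.

\vskip.2cm

\noindent
{\bf Example 4.3.} For $P=\{1,3,5,7,22,42,116\}$ take the separators $2,4,6,21,35,79$. Then
$$
c_1=\frac{1105}{7\cdot 23\cdot 41},\quad
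c_2=\frac{48}{13\cdot 113},\quad
c_3=\frac{12}{17\cdot 37},\quad
c_4=\frac{12}{5\cdot 109},
$$
$$
c_5=\frac{312}{5\cdot 7\cdot 11\cdot 17\cdot 47},\qquad
c_6=\frac{228}{5\cdot 13\cdot 37\cdot 41},
$$
$$
c_7=\frac{45031140}{23\cdot 29\cdot 37\cdot 47\cdot 109\cdot 113}.
$$
All seven numbers $(\rho+p_i)c_i$ are positive integers if $\rho>0$ and
\begin{align*}
\rho&\equiv-1\pmod{7\cdot 23\cdot 41},&\rho&\equiv-3\pmod{13\cdot 113},\\
\rho&\equiv-5\pmod{17\cdot 37},&\rho&\equiv-7\pmod{5\cdot 109},\\
\rho&\equiv-22\pmod{11\cdot 47},&\rho&\equiv 0\pmod{29}.
\end{align*}
The moduli are pairwise coprime, so such $\rho$ exist. This example also shows that the condition of Theorem \ref{crit} is not necessary.

\vskip.2cm

\noindent
{\bf Example 4.4.} The only separators for $\{1,3,5\}$ are $2,4$. They give $c_1=3/8$ and $c_3=3/40$. So \eqref{cond} would require both $z\equiv 1$ and $z\equiv 5\pmod 8$. Hence $\{1,3,5\}$ is not realizable.

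\section{Almost all sets are realizable}
\label{secall}

We count the sets for which the condition of Theorem \ref{crit} fails. To do so we cover $\Z^s$ by parallel lines. On each line the common factors of two differences divide a fixed resultant, as in the geometric sieve of Ekedahl \cite{ek}.

\begin{proof}[Proof of Theorem \ref{main}]
There are $\binom{N-1}{s-1}$ sets with $p_2=p_1+1$. So the lower bound follows from Remark 3.1.

In the proof of the upper bound the implied constants depend only on $s$ and $\varepsilon$. For $\pi=(k,i)$ put $w_\pi=i-k$, so that $1\leq w_\pi\leq s$. For $\pi\neq\pi'$ put
$$
R_{\pi\pi'}=w_{\pi'}L_\pi-w_\pi L_{\pi'}.
$$
As linear forms in $p_1,\dots,p_s$, no two of the $L_\pi$ are proportional. Hence each $R_{\pi\pi'}$ is a non-zero linear form, and only $O(N^{s-1})$ sets $P\subseteq\{1,\dots,N\}$ make one of them vanish. We discard these sets. For the remaining ones
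\begin{equation}
\label{Rbound}
0<|R_{\pi\pi'}|\leq sN\qquad(\pi\neq\pi').
\end{equation}

Write $X=p_1$ and $p_i=q_i+iX$ for $i=0,\dots,s$. Then $q_0=q_1=0$ and $|q_i|\leq sN$. So there are $O(N^{s-1})$ possibilities for $q=(q_2,\dots,q_s)$. It suffices to show that for fixed $q$ only $O(N^\varepsilon)$ values of $X$ give a non-realizable set satisfying \eqref{Rbound}.

Fix $q$. For $\pi=(k,i)$ we have $L_\pi=q_i-q_k+w_\pi X$. Thus $R_{\pi\pi'}$ does not depend on $X$. The number
$$
d_{\pi\pi'}=\gcd(L_\pi,L_{\pi'})
$$
divides $R_{\pi\pi'}$. By \eqref{Rbound} and the standard bound for the number of divisors, the system $(d_{\pi\pi'})_{\pi\neq\pi'}$ takes only $O(N^\varepsilon)$ values as $X$ varies.

Fix such a system too. By \eqref{M}, this fixes $M=M(P)$. If $X$ and $X'$ both give this system, then $d_{\pi\pi'}$ divides $w_\pi(X-X')$ for all $\pi\neq\pi'$. Therefore
\begin{equation}
\label{spacing}
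M\mid s!\,(X-X').
\end{equation}
If $P$ is not realizable, then by Theorem \ref{crit} there is a $j\in\{1,\dots,s-1\}$ with
$$
1\leq p_{j+1}-p_j=q_{j+1}-q_j+X\leq M.
$$
For each $j$ this confines $X$ to $M$ consecutive integers. By \eqref{spacing}, at most $s!$ of them give the chosen system. Hence each system accounts for at most $(s-1)\,s!$ non-realizable sets. This proves the upper bound.

Finally, the proportion of $s$-element subsets of $\{1,\dots,N\}$ with greatest common divisor $1$ tends to $1/\zeta(s)>0$, whereas the proportion of non-realizable ones tends to $0$. This gives the last statement.
\end{proof}

\noindent
{\bf Remark 5.1.} For $s=2$ the factor $N^\varepsilon$ cannot be dropped. Here $M(P)=d:=\gcd(p_1,p_2)$. If $p_2-p_1>d$, then $P$ is realizable by Theorem \ref{crit}. If $p_2-p_1=d$, then it is not, by Remarks 3.1 and 3.2. Consequently
$$
E_2(N)=\sum_{d\leq N}\left(\left\lfloor\frac Nd\right\rfloor-1\right)=N\log N+O(N).
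$$

\section{Prescribed part sizes and eigenvalues}
\label{secext}

If the given sizes are close together, there is no room to put the separators into chosen residue classes. We compensate by adding large sizes which are congruent to the given separators, and large separators which are congruent to the given sizes.

\begin{theorem}
\label{prescribed}
Let $m\geq 2$, and let
$$
p_1<u_1<p_2<\dots<u_{m-1}<p_m
$$
be positive integers. Then there is an integral complete multipartite graph with exactly $2m-1$ part sizes, the smallest $m$ of which are $p_1,\dots,p_m$, and whose eigenvalues in the interval $[-p_m,0)$ are exactly
$$
-p_1,\ -u_1,\ -p_2,\ \dots,\ -u_{m-1},\ -p_m.
$$
\end{theorem}

\begin{proof}
Put $s=2m-1$. We shall take
$$
p_{m+j}=u_j+t_jX\qquad(j=1,\dots,m-1)
$$
with suitable integers $0<t_1<\dots<t_{m-1}$ and $X$.

First regard the differences $L_\pi$ as polynomials in $X$. Their constant terms are non-zero, because the numbers $0,p_1,\dots,p_m,u_1,\dots,u_{m-1}$ are distinct. For the non-constant differences, the quotient of the leading coefficient by the constant term is
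$$
\frac{t_j}{u_j-p_i}\quad(1\leq j<m,\ 0\leq i\leq m)
$$
or
$$
\frac{t_j-t_k}{u_j-u_k}\quad(1\leq k<j<m).
$$
These are pairwise different linear forms in $t_1,\dots,t_{m-1}$. By avoiding finitely many hyperplanes we can fix integers $0<t_1<\dots<t_{m-1}$ at which they take pairwise different values. Then any two non-constant differences $bX+c$ and $b'X+c'$ have a non-zero resultant $bc'-b'c$.

Let $\Delta$ be the absolute value of the product of all these resultants and of the constant terms of all the differences. Let $X$ be a multiple of $\Delta^2$ which is so large that $p_{i+1}-p_i>\Delta$ for $m\leq i<s$. Then we can complete $u_1,\dots,u_{m-1}$ to separators for $P=\{p_1,\dots,p_s\}$ in such a way that
$$
u_{m-1+j}\equiv p_j\pmod\Delta\qquad(j=1,\dots,m-1).
$$
We show that every prime $\ell$ is good.

Suppose that $\ell\nmid\Delta$. Then $\ell$ divides no constant difference. It divides at most one non-constant difference, since otherwise it would divide a resultant. So $\ell$ is good by Lemma \ref{local}.

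Suppose that $\ell\mid\Delta$, and take $z_\ell=p_m$. Modulo $\Delta$ we have
$$
p_j\equiv u_{m-1+j},\qquad p_m\equiv z_\ell,\qquad p_{m+j}\equiv u_j\qquad(1\leq j<m).
$$
Hence for every $i\in\{1,\dots,s\}$ the product $(p_i-z_\ell)\prod_{j=1}^{s-1}(p_i-u_j)$ is divisible by $\Delta$. On the other hand, $v_\ell(X)>v_\ell(\Delta)$, so each difference has the same $\ell$-adic valuation as its constant term. The denominator in \eqref{ci} is, up to sign, a product of differences belonging to distinct pairs. Its valuation is therefore at most $v_\ell(\Delta)$. So $\ell$ is good.

By Lemmas \ref{crt} and \ref{reduce} there is an integral graph with size set $P$ whose negative eigenvalues are exactly the numbers $-p_i$ and $-u_j$. All the added sizes and separators exceed $p_m$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
The condition is necessary by Remark 3.1. Conversely, suppose that $\{p_1,\dots,p_m\}$, with $p_1<\dots<p_m$, contains no two consecutive integers. After enlarging the set if necessary, we may assume that $m\geq 2$. Now apply Theorem \ref{prescribed} with $u_j=p_j+1$.
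\end{proof}

\begin{corollary}
\label{spec}
For every positive integer $N$ and every set $S\subseteq\{-1,\dots,-N\}$ there is an integral complete multipartite graph whose set of eigenvalues in $[-N,0)$ is $S$.
\end{corollary}

\begin{proof}
Adjoin integers greater than $N$ to the set $\{-x:x\in S\}$ until the number of elements is odd and at least $3$. Apply Theorem \ref{prescribed} to these elements in increasing order.
\end{proof}

\section{The distance, Seidel and signless Laplacian matrices}
\label{secother}

Let $A$ be the adjacency matrix of $G$. The distance matrix $D$ has the distances between the vertices as entries. The Seidel matrix is $J-I-2A$. The signless Laplacian $Q$ is the sum of $A$ and the diagonal matrix of the degrees.

\begin{theorem}
\label{other}
Let $P$ be a set of $s\geq 2$ positive integers.
\begin{enumerate}
\item[(i)] $P$ is the size set of a complete multipartite graph whose distance matrix has only integer eigenvalues if and only if $P$ is realizable.
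\item[(ii)] If $P$ is realizable, then it is the size set of a complete multipartite graph whose Seidel matrix and signless Laplacian both have only integer eigenvalues.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Two different vertices have distance $2$ if they lie in the same part, and distance $1$ otherwise. Hence $D=J+T-2I=B_1-2I$. If $P$ is realizable, apply Lemma \ref{reduce} with $\kappa=1$. Conversely, suppose that $B_1$ has only integer eigenvalues. By Lemma \ref{char}, the polynomial $g$ for $\kappa=1$ has the form \eqref{split} with separators $u_j$ and an integer $z$. Then \eqref{ai} gives \eqref{cond}, so $P$ is realizable.

(ii) By Lemma \ref{reduce} we can choose the $a_i$ so that $B_{-2}$ has only integer eigenvalues. The Seidel matrix equals $-B_{-2}-I$, which proves the claim for it. A vertex in a part of size $p$ has degree $n-p$. So $Q$ acts as $nI+B_{-2}$ on the space of vectors which are constant on each part, and this space is invariant under $B_{-2}$. On the vectors which are supported on one part of size $p$ and have sum $0$, the matrix $Q$ acts as multiplication by $n-p$. These vectors together span the whole space. Hence $Q$ has only integer eigenvalues.
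\end{proof}

\noindent
{\bf Remark 7.1.} By (i), Theorems \ref{main} and \ref{ext} hold without change for the distance matrix. This answers the question of Yang and Wang \cite{yw} on arbitrarily large $s$. By (ii), the upper bound of Theorem \ref{main} also holds for the Seidel matrix and the signless Laplacian. The multiplicities $a_i$ depend on $\kappa$, so we do not claim that one graph is integral for all four matrices.

\section{Conclusions and open problems}

An integral complete multipartite graph can have any number of different part sizes. For each $s$, almost every set of $s$ sizes occurs (Theorem \ref{main}). If larger parts may be added, the only obstruction is a pair of consecutive sizes (Theorem \ref{ext}). The same statements hold for the distance matrix (Theorem \ref{other}).

Theorem \ref{main} determines $E_s(N)$ up to a factor $N^\varepsilon$, and Remark 5.1 gives its asymptotic behaviour for $s=2$.

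\vskip.1cm

\noindent
{\bf Problem 1.} Is $E_s(N)$ asymptotic to a constant multiple of $N^{s-1}$ for every $s\geq 3$?

\vskip.2cm

Our constructions use the freedom to take the multiplicities large. They do not apply when the multiplicities are fixed in advance, so the following question, which also goes back to \cite{wlh}, is not answered here. Examples with $s=3$ and $s=4$ can be found in \cite{ro} and \cite{hp}.

\vskip.1cm

\noindent
{\bf Problem 2.} For which $s$ is there an integral graph \eqref{graph} with $a_1=\dots=a_s=1$?

\end{document}
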